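\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lv}{\mathfrak l}
\newcommand{\Uz}{\mathcal U_\zeta}
\newcommand{\bH}{\mathbf H}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\WJ}{{}^JW}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\oC}{\overline C}

\begin{document}

\title[Kostant's Theorem beyond the lowest alcove]{Cohomology of quantum groups: Kostant's Theorem beyond the lowest alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
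We study the cohomology of the quantized nilradical $\Uz(\uu_J)$ of a parabolic subalgebra, with coefficients in a simple module, at a root of unity of odd order $\ell$. For every parabolic and every regular highest weight, we prove that it is semisimple over the Levi factor and compute it in terms of periodic Kazhdan--Lusztig polynomials. We also compute part of it for singular weights when $\ell\ge h$. For arbitrary odd $\ell$ we show that the closed lowest alcove is the exact range of Kostant's formula, unless $\uu_J$ is abelian or is the Heisenberg nilradical of $\mathfrak{sp}(2n)$. For those parabolics the range can be larger, and we determine it completely in type $A$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\g$ be a complex simple Lie algebra with Coxeter number $h$, and let $\lv_J\oplus\uu_J$ be a parabolic subalgebra. Kostant \cite{Kos} computed the $\uu_J$-cohomology of the finite dimensional simple $\g$-modules. Friedlander and Parshall \cite{FP} and Polo and Tilouine \cite{PT} showed that his formula persists in characteristic $p$ for small weights; see also \cite{UGA1}. For quantum groups at a primitive $\ell$th root of unity $\zeta$, the University of Georgia VIGRE Algebra Group \cite[Theorem 6.4.1]{UGA2} proved that
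\begin{equation}\tag{K}
\HH^n(\Uz(\uu_J),L(\mu))\cong\bigoplus_{w\in\WJ,\ l(w)=n}L_J(w\cdot\mu)\qquad\text{for all }n,
\end{equation}
provided that $\ell\ge h-1$ and $\mu$ lies in the closure $\oC$ of the lowest alcove. They also stated a partial converse, for $J=\emptyset$, $\mu=0$ and $\ell<h-1$. Related computations for small quantum groups appear in \cite{DNN,SW}.

Outside the lowest alcove, the closest result we know is that of Riche and Situ \cite{RS}. They work in characteristic $p>h$, assume Lusztig's conjecture, and use localization and Koszul duality. They show that the Ext groups from simple to costandard $(\g,B)$-modules in a regular block are given by periodic polynomials. This is the modular counterpart of the case $J=\emptyset$, $\mu$ regular, of our problem, and they leave singular blocks open. Periodic and generic polynomials also describe the graded composition factors of various induced modules \cite{AK,Situ}.

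In this paper we determine what replaces (K) outside $\oC$, and where (K) itself holds. First, let $\mu$ be any regular dominant weight and let $J$ be arbitrary. We prove that the cohomology is a semisimple module for the Levi factor. Its multiplicities are found by expanding the periodic polynomials of $\g$ in those of $\lv_J$ (Theorem \ref{T:regular}). For $J=\emptyset$ this is the quantum version of the theorem of Riche and Situ, with a short proof. For singular $\mu$ and $\ell\ge h$, we compute every block component whose singular roots lie in $\lv_J$ (Theorem \ref{T:singular}).

Second, let $\ell$ and $\mu$ be arbitrary and $J\ne\Delta$. We prove that (K) holds \emph{if and only if} $\mu\in\oC$, unless $\uu_J$ is abelian or is the Heisenberg nilradical of $\mathfrak{sp}(2n)$ with $n\ge3$ (Theorem \ref{T:range}). Apart from $\mathfrak{sl}(2)$, each of these parabolics is a true exception. In type $A$ we list all triples $(J,\mu,\ell)$ for which (K) holds (Theorem \ref{T:typeA}).

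Two questions are not settled here. We do not compute the remaining components for singular $\mu$, where we show that parity vanishing fails. For the excepted parabolics outside type $A$, we give a necessary condition and a sufficient condition for (K), but not the exact range.

\subsection{} Section \ref{S:QG} fixes notation and collects the results that we quote. Section \ref{S:CF} bounds the composition factors of the cohomology. It follows the strategy of \cite{UGA2}, with Kostant's norm inequality in place of alcove estimates. Section \ref{S:T} shows that cohomology is compatible with translation functors. Section \ref{S:R} uses this to run the wall-crossing induction of Vogan \cite{Vog}, in the form familiar from Andersen \cite{An86} and Cline, Parshall and Scott \cite{CPS}. Section \ref{S:K} treats the range of (K).

\section{Quantum Groups}\label{S:QG}

\subsection{} Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots of $\g$, with Bourbaki's numbering and coordinates. The symbols $W$, $X$, $X^+$ and $\rho$ have their usual meaning. For $J\subseteq\Delta$ we have the subsystem $\Phi_J$, its Weyl group $W_J$, the set $\WJ$ of shortest representatives of $W_J\backslash W$, and the set $X_J^+$ of $J$-dominant weights. The roots of $\uu_J$ are $\Phi^+\setminus\Phi_J$.

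Throughout, $\ell>1$ is odd, and prime to $3$ in type $G_2$. The groups $W_\ell=W\ltimes\ell\Z\Phi$ and $W_{J,\ell}=W_J\ltimes\ell\Z J$ act on $X$ by the dot action. The lowest alcove $C$ is defined by $0<\langle\mu+\rho,\beta^\vee\rangle<\ell$ for all $\beta\in\Phi^+$. A weight is \emph{regular} if it lies in an alcove.

Put $\|\mu\|=|\mu+\rho|$. A weight in $\oC$ has minimal norm in its $W_\ell$-orbit. We also have
\begin{equation}\label{E:norm}
\|\sigma\|<\|\sigma'\|\quad\text{if }\sigma,\sigma'\in X_J^+\text{ and }0\ne\sigma'-\sigma\in\mathbb NJ.
\end{equation}
In Sections \ref{S:QG}--\ref{S:R}, $\g$ may be replaced by a Levi subalgebra without changing the proofs. We use this freely.

\subsection{} Let $U_\zeta(\lv_J)\subseteq U_\zeta(\g)$ be Lusztig's divided power algebras over $\C$, where $\zeta$ is a primitive $\ell$th root of unity. Modules are finite dimensional and of type 1. For $\sigma\in X_J^+$, let $V_J(\sigma)$ be the Weyl module for $U_\zeta(\lv_J)$, $L_J(\sigma)$ its simple quotient, and $\chi_J(\sigma)$ its character. We extend $\chi_J$ to $X$ as usual, and omit the subscript when $J=\Delta$. We use three standard facts; see \cite[II.H]{Jan}.

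(1) Write $\sigma=\sigma_0+\ell\sigma_1$ with $0\le\langle\sigma_0,\alpha^\vee\rangle<\ell$ for $\alpha\in J$. Then $L_J(\sigma)$ is the tensor product of $L_J(\sigma_0)$ and the Frobenius twist of the simple $\lv_J$-module of highest weight $\sigma_1$. Twists are denoted by $[1]$. The module $L_J(\sigma_0)$ remains simple over the small quantum group.

(2) Every $U_\zeta(\lv_J)$-module $N$ is the direct sum of components $N^\nu$, one for each orbit $W_{J,\ell}\cdot\nu$. The composition factors of $N^\nu$ have highest weights in that orbit \cite{An03}.

(3) By the sum formula \cite{APW,AKu}, $V_J(\sigma)$ is simple if and only if
\begin{equation}\label{E:sum}
\sum_{\gamma\in\Phi_J^+}\ \sum_{0<k\ell<\langle\sigma+\rho,\gamma^\vee\rangle}\chi_J(s_\gamma\cdot\sigma+k\ell\gamma)=0.
\end{equation}

\subsection{} Let $\Uz(\uu_J)$ be the De Concini--Kac algebra spanned by the ordered monomials in the root vectors $E_\beta$, $\beta\in\Phi^+\setminus\Phi_J$. The algebra $U_\zeta(\lv_J)$ acts on it by the adjoint action \cite[\S2.7]{BNPP}. The smash product $\mathcal P_J$ is a Hopf algebra, since it is the specialization of the integral form generated by the divided power Levi algebra and the $E_\alpha$, $\alpha\in\Delta\setminus J$. Modules for $U_\zeta(\g)$ restrict to $\mathcal P_J$, and modules for $U_\zeta(\lv_J)$ inflate to $\mathcal P_J$. The functors
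\[
\bH^n_J(M)=\HH^n(\Uz(\uu_J),M)
\]
are the derived functors of the right adjoint of inflation. They have the following properties; see \cite[\S\S2.8, 2.9, 5.4]{BNPP} and \cite[\S\S4, 6.2]{UGA2}.

\begin{itemize}
\item[(H1)] If $N$ is inflated, then $\bH^n_J(M\otimes N)\cong\bH_J^n(M)\otimes N$, naturally in $M$. This holds because inflation is a tensor functor.
\item[(H2)] For $J\subseteq I$ there is a spectral sequence
\[
\HH^a(\Uz(\uu_J\cap\lv_I),\bH_I^b(M))\Rightarrow\bH^{a+b}_J(M).
\]
\item[(H3)] The weight multiplicities of $\bH^n_J(M)$ are at most those of $\Lambda^n(\uu_J^*)\otimes M$. The alternating sums over $n$ of the two characters agree.
\item[(H4)] Let $u_\zeta(\uu_J)$ be the small quantum nilradical. For a $U_\zeta(\g)$-module $M$ there is a spectral sequence of $X$-graded spaces
\[
\HH^a(u_\zeta(\uu_J),M)\otimes\Lambda^b(\uu_J^*)^{[1]}\Rightarrow\bH_J^{a+b}(M).
\]
\end{itemize}

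\section{Composition Factors}\label{S:CF}

\subsection{} We need the following sharpening of \cite[Theorem 6.2.1]{UGA2}.

\begin{lem}\label{L:link}
If $L_J(\sigma)$ is a composition factor of $\bH_J^\bullet(L(\mu))$, then $\sigma\in W_\ell\cdot\mu$.
\end{lem}

\begin{proof}
Let $J=\emptyset$. The $\sigma$-weight space of $\HH^a(u_\zeta(\uu_\emptyset),L(\mu))$ is an Ext group from a baby Verma module to $L(\mu)$, taken over the graded small quantum group. By the linkage principle in that category \cite[\S6]{AJS}, it vanishes unless $\sigma\in W_\ell\cdot\mu$. This orbit is stable under $\ell\Z\Phi$, so (H4) gives the claim.

For general $J$, we may take $\sigma$ maximal among the highest weights in its $W_{J,\ell}$-orbit that occur. Apply (H2) to $\emptyset\subseteq J$. By the first case for $\lv_J$, only $\bH_J^\bullet(L(\mu))^\sigma$ contributes to the weight $\sigma$. By maximality and (H3), this weight occurs in the column $a=0$ and in no other. It therefore survives to $\bH^\bullet_\emptyset(L(\mu))$.
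\end{proof}

\subsection{} The modules on the right side of (K) are always present.

\begin{prop}\label{P:top}
Let $\mu\in X^+$.
\begin{itemize}
\item[(a)] Every weight $\sigma$ of $\bH^\bullet_J(L(\mu))$ satisfies $\|\sigma\|\le\|\mu\|$. Equality holds exactly for the weights $w\cdot\mu$, $w\in\WJ$. The weight $w\cdot\mu$ occurs once, in degree $l(w)$, and $L_J(w\cdot\mu)$ is a composition factor.
\item[(b)] Formula {\rm(K)} holds if and only if there are no other composition factors.
\end{itemize}
\end{prop}

\begin{proof}
The assertions about weights hold for $\Lambda^\bullet(\uu_J^*)\otimes L(\mu)$ by \cite[Lemma 5.12]{Kos}. They pass to cohomology by (H3). By \eqref{E:norm}, $w\cdot\mu$ is the highest weight of the composition factor that contains it. Two simple modules can extend only if their highest weights differ by a nonzero element of $\pm\mathbb NJ$, so \eqref{E:norm} also gives (b).
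\end{proof}

Together with Lemma \ref{L:link}, this proves the following extension of \cite[Theorem 6.4.1]{UGA2}.

\begin{thm}\label{T:suff}
Let $\mu\in X^+$. If no $\sigma\in X_J^+\cap W_\ell\cdot\mu$ has $\|\sigma\|<\|\mu\|$, then {\rm(K)} holds. In particular it holds for $\mu\in\oC$.
\end{thm}

\subsection{} The Steinberg module $\operatorname{St}=L((\ell-1)\rho)$ can be treated directly.

\begin{lem}\label{L:St}
We have $\ch\bH^n_J(\operatorname{St})=\ch L_J((\ell-1)\rho)\cdot\ch\Lambda^n(\uu_J^*)^{[1]}$. Formula {\rm(K)} holds for $\operatorname{St}$ if and only if $\uu_J$ is abelian.
\end{lem}

\begin{proof}
The module $\operatorname{St}$ is free, hence injective, over $u_\zeta(\uu_J)$. Its invariants therefore have character
\[
e^{(\ell-1)\rho}\prod_{\beta\in\Phi_J^+}\frac{1-e^{-\ell\beta}}{1-e^{-\beta}}=\ch L_J((\ell-1)\rho).
\]
Now (H4) gives the formula. Since $w\cdot(\ell-1)\rho=(\ell-1)\rho+\ell(w\cdot0)$, the right side of (K) has character $\ch L_J((\ell-1)\rho)\cdot\ch\HH^n(\uu_J,\C)^{[1]}$, by Kostant's theorem. The two characters agree for all $n$ exactly when the differential of $\Lambda^\bullet(\uu_J^*)$ vanishes. Apply Proposition \ref{P:top}(b).
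\end{proof}

\section{Translation Functors}\label{S:T}

\subsection{} In this section and the next we assume $\ell\ge h$ and write $\bH^n=\bH^n_J$. Fix weights $\la\in C$ and $\nu\in\oC$. For an alcove $A=x\cdot C$, let $d(A)$ be the length of $x\in W_\ell$, and put $L(A)=L(x\cdot\la)$ and $L_J(A)=L_J(x\cdot\la)$ when these are defined. For a simple reflection $s$ of $W_\ell$, put $As=xs\cdot C$. We write $A\prec As$ if $As$ lies on the positive side of the common wall.

Let $T$ be the translation functor from $\la$ to $\nu$, and let $T'$ be its two-sided adjoint. We can choose $\nu$ with stabilizer $\{1,s\}$ \cite[II.6.3]{Jan}, and we then put $\Theta=T'T$. The following hold for dominant alcoves.

\begin{itemize}
\item[(T1)] $TL(x\cdot\la)$ is $L(x\cdot\nu)$ if $x\cdot\nu$ is in the upper closure of $x\cdot C$, and is zero otherwise.
\item[(T2)] If $A\prec As$, the adjunction maps $\eta:L(A)\to\Theta L(A)$ and $\varepsilon:\Theta L(A)\to L(A)$ identify $L(A)$ with the socle and the head, and $\varepsilon\eta=0$. The heart $\ker\varepsilon/\operatorname{im}\eta$ is the direct sum of $L(As)$ and of modules $L(B)$ with $d(B)<d(As)$ and $d(B)\equiv d(As)\pmod2$.
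\item[(T3)] $\operatorname{Ext}^1(L(A),L(B))=0$ if $d(A)\equiv d(B)\pmod 2$.
\end{itemize}

For (T1) and the first part of (T2) see \cite[II.7.15, II.7.20]{Jan} and \cite{APW}. The rest follows from Lusztig's character formula \cite[II.C.2, II.H.12]{Jan}, \cite{CPS}. That formula is known for $\ell>h$ \cite[II.H.12]{Jan}, \cite{ABG}. It is also known for every $\ell$ in type $A$, the only type in which $h$ can be odd \cite{Tan}. When we apply (T2) and (T3) to $\lv_J$ we may compute parities with $d$, because the parity of a length is given by the determinant.

\subsection{} For $x\in W_\ell$, let $T_x$ and $T'_x$ be the translation functors for $\lv_J$ between the orbits of $x\cdot\la$ and $x\cdot\nu$.

\begin{lem}\label{L:trans}
Let $M$ and $N$ be $U_\zeta(\g)$-modules in the blocks of $\la$ and $\nu$ respectively. The following hold, naturally in $M$ and $N$.
\begin{itemize}
\item[(a)] $\bH^n(T'N)^{x\cdot\la}\cong T'_x\,\bH^n(N)^{x\cdot\nu}$.
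\item[(b)] If the stabilizer of $x\cdot\nu$ in $W_\ell$ lies in $W_{J,\ell}$, then $\bH^n(TM)^{x\cdot\nu}\cong T_x\,\bH^n(M)^{x\cdot\la}$.
\item[(c)] Suppose that $\nu$ has stabilizer $\{1,s\}$, that $xsx^{-1}\notin W_{J,\ell}$, and that $x\cdot C\prec xs\cdot C$. Then $T_x$ and $T_{xs}$ are equivalences, and there is a long exact sequence
\[
\cdots\to T_x\bH^n(M)^{x\cdot\la}\to\bH^n(TM)^{x\cdot\nu}\to T_{xs}\bH^n(M)^{xs\cdot\la}\to T_x\bH^{n+1}(M)^{x\cdot\la}\to\cdots.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be the simple module with extreme weight $\nu-\la$. By Lemma \ref{L:link}, $\bH^n(TM)^{x\cdot\nu}=\bH^n(M\otimes E)^{x\cdot\nu}$. For $\kappa\in X/\Z J$, let $E_\kappa$ be the sum of the weight spaces of $E$ with weights in $\kappa$. The inflated modules $E_\kappa$ are the layers of a $\mathcal P_J$-filtration of $E$, in which the higher cosets are nearer the bottom. By (H1), the layer $E_\kappa$ contributes $(\bH^n(M)\otimes E_\kappa)^{x\cdot\nu}$.

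The character of $\bH^n(M)$ is a combination of the $\chi_J(y\cdot\la)$, $y\in W_\ell$. Multiplying $\chi_J(y\cdot\la)$ by $\ch E_\kappa$ gives the sum of the $\chi_J(y\cdot\la+\tau)$ over the weights $\tau$ of $E_\kappa$. By \cite[II.7.7]{Jan}, $y\cdot\la+\tau$ lies in $W_\ell\cdot\nu$ only for the extreme weight $\tau=y\cdot\nu-y\cdot\la$. So $\bH^n(M)^{y\cdot\la}$ contributes only if $y\cdot\nu\in W_{J,\ell}\,x\cdot\nu$. It then contributes only through the unique $U_\zeta(\lv_J)$-composition factor of $E$ with extreme weight $\tau$, and its contribution is $T_y\bH^n(M)^{y\cdot\la}$.

In (b) there is one contributing coset $W_{J,\ell}\,y$. In (c) there are two, those of $x$ and $xs$. Their weights $\tau$ differ by $xs\cdot\la-x\cdot\la$, a positive multiple of a root of $\uu_J$. They therefore lie in different layers, and the layer for $x$ is nearer the bottom. This gives the exact sequence. The functors in (c) are equivalences because $x\cdot\la$, $xs\cdot\la$ and $x\cdot\nu$ lie in one alcove for $\Phi_J$.

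For (a), argue in the same way with $E^*$. An equation $y\cdot\nu+\tau=z\cdot\la$ forces $y\cdot\nu=z\cdot\nu$, so there is just one contribution.
\end{proof}

\section{Kostant's Theorem for Regular Weights}\label{S:R}

\subsection{} The main step is parity vanishing. For a $J$-dominant alcove $B$, put $f_B(M)=\sum_n[\bH^n(M):L_J(B)]\,v^n$. All congruences in this subsection are modulo $2$.

\begin{prop}\label{P:parity}
Let $A$ be a dominant alcove and $L=L(A)$.
\begin{itemize}
\item[(a)] If $[\bH^n(L):L_J(B)]\ne0$, then $n\equiv d(A)+d(B)$. Consequently $\bH^n(L)$ is semisimple.
\item[(b)] Let $A\prec As$, and let $U$ be the heart of $\Theta L$. If $B\prec Bs$ and their common wall is not a wall for $\Phi_J$, then
\[
f_B(U)=f_{Bs}(L)+vf_B(L),\qquad f_{Bs}(U)=f_B(L)+v^{-1}f_{Bs}(L).
\]
\end{itemize}
\end{prop}

\begin{proof}
Semisimplicity follows from the parity statement by (T3). For $A=C$, part (a) follows from Theorem \ref{T:suff}. Assume (a) for $A$, and let $A\prec As$. We prove (b), and we prove that $L_J(B)$ occurs in $\bH^n(U)$ only when $n\equiv d(As)+d(B)$. Since $L(As)$ is a summand of $U$, this gives (a) by induction on $d(A)$.

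By the triangle identities, $T\eta$ is split injective and $T\varepsilon$ is split surjective. Write $B=x\cdot C$.

\emph{Case 1: $xsx^{-1}\in W_{J,\ell}$.} Write the semisimple module $\bH^n(L)^{x\cdot\la}$ as $N_0^n\oplus N_1^n$, where $N^n_0$ is the sum of the simple summands killed by $T_x$. By Lemma \ref{L:trans}(a) and (b), $\bH^n(\Theta L)^{x\cdot\la}\cong T'_xT_xN_1^n$. By (T2) for $\lv_J$, this module has socle and head isomorphic to $N_1^n$. The factors of its heart have parity opposite to those of $N_1^n$.

Lemma \ref{L:trans}(b) shows that $T_x\bH^n(\eta)$ is injective. So on this component $\bH^n(\eta)$ has kernel $N_0^n$, and its image is the socle. Dually, $\bH^n(\varepsilon)$ has cokernel $N_0^n$, and its kernel is the radical. The complex $L\to\Theta L\to L$ has $U$ as its only cohomology. Hence every composition factor of $\bH^n(U)^{x\cdot\la}$ occurs in $N_0^{n+1}$, in $N_0^{n-1}$, or in the heart of $T_x'T_xN_1^n$. All of these have the required parity.

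\emph{Case 2: $xsx^{-1}\notin W_{J,\ell}$.} We may assume $B\prec Bs$ and treat both alcoves together. Let $\Pi$ be the projective cover of $L_J(x\cdot\nu)$, and apply $\operatorname{Hom}(\Pi,-)$ to Lemma \ref{L:trans}(c). We obtain a natural exact sequence of finite dimensional spaces
\[
\cdots\to\cX^n(M)\xrightarrow{\ i\ }\cG^n(M)\xrightarrow{\ p\ }\cY^n(M)\to\cX^{n+1}(M)\to\cdots.
\]
The dimensions of $\cX^n(M)$ and $\cY^n(M)$ are the coefficients of $v^n$ in $f_B(M)$ and $f_{Bs}(M)$. Let $x_n,g_n,y_n$ be the three dimensions for $M=L$. By Lemma \ref{L:trans}(a), both $\cX^n(\Theta L)$ and $\cY^n(\Theta L)$ have dimension $g_n$. Moreover $\cG^n(\eta)$ is injective and $\cG^n(\varepsilon)$ is surjective.

For the rest of the proof let $n\equiv d(A)+d(Bs)$. Then $x_n=0=y_{n+1}$, so
\begin{equation}\label{E:four}
0\to\cG^n(L)\xrightarrow{\ p\ }\cY^n(L)\to\cX^{n+1}(L)\xrightarrow{\ i\ }\cG^{n+1}(L)\to0
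\end{equation}
is exact.

The map $\cY^n(\varepsilon)\circ p=p\circ\cG^n(\varepsilon)$ has rank $g_n$, so $\cY^n(\varepsilon)$ is injective. Put $K=\ker\varepsilon$. The long exact sequence for $0\to K\to\Theta L\to L\to0$, together with \eqref{E:four}, gives
\[
\cY^n(K)=0,\qquad\dim\cY^{n+1}(K)=y_n-g_n+g_{n+1}=x_{n+1}.
\]
The sequence $0\to L\to K\to U\to0$ now gives $\cY^n(U)=0$ and $\dim\cY^{n+1}(U)=x_{n+1}+y_{n+2}$.

Dually, $i\circ\cX^{n+1}(\eta)=\cG^{n+1}(\eta)\circ i$ has rank $g_{n+1}$, so $\cX^{n+1}(\eta)$ is surjective. For $Q=\operatorname{coker}\eta$ we obtain
\[
\cX^{n+1}(Q)=0,\qquad\dim\cX^n(Q)=g_n+x_{n+1}-g_{n+1}=y_n.
\]
The sequence $0\to U\to Q\to L\to0$ gives $\cX^{n+1}(U)=0$ and $\dim\cX^n(U)=y_n+x_{n-1}$. This proves (b) and the parity statement.
\end{proof}

\subsection{} We recall Lusztig's periodic polynomials \cite{Lus}, in the normalization of \cite[\S4]{Soe}. The affine Hecke algebra acts on the free $\Z[v,v^{-1}]$-module on the set of alcoves by
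\[
B\underline H_s=Bs+vB\ \text{ if }B\prec Bs,\qquad B\underline H_s=Bs+v^{-1}B\ \text{ if }Bs\prec B.
\]
Consider the submodule generated by $E_0=\sum_{w\in W}v^{l(w)}(w\cdot C)$ and its translates by $\ell X$. It has an involution that inverts $v$, fixes these generators, and commutes with every $\underline H_s$. For each alcove $A$ it contains a unique invariant element $\sum_Bp_{B,A}B$ lying in $A+\sum_Bv\Z[v]B$ \cite[Theorem 4.3]{Soe}.

Let $p^J_{B,A}$ denote these polynomials for $\Phi_J$. Let $\sigma=\sigma_0+\ell\sigma_1\in X_J^+$ be regular, and let $A$ be the $\Phi_J$-alcove containing $\sigma_0$. Set
\[
P_J(\sigma)=\chi_J(\sigma_1)^{[1]}\sum_{u\in W_{J,\ell}}p^J_{u\cdot A,A}\;e^{u\cdot\sigma_0}\ \in\ \Z[v][X].
\]
In particular $P_\emptyset(\sigma)=e^\sigma$.

\begin{thm}\label{T:regular}
Let $\ell\ge h$, let $J\subseteq\Delta$, and let $\mu\in X^+$ be regular. There are unique polynomials $m_{\sigma,\mu}=\sum_nm^n_{\sigma,\mu}v^n$, indexed by $\sigma\in X_J^+\cap W_\ell\cdot\mu$, such that
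\[
P_\Delta(\mu)=\sum_\sigma m_{\sigma,\mu}P_J(\sigma).
\]
As a $U_\zeta(\lv_J)$-module,
\[
\HH^n(\Uz(\uu_J),L(\mu))\cong\bigoplus_\sigma L_J(\sigma)^{\oplus m^n_{\sigma,\mu}}.
\]
\end{thm}

\begin{proof}
First let $J=\emptyset$, and put $f(M)=\sum_Bf_B(M)B$. Theorem \ref{T:suff} gives $f(L(C))=E_0$, and Proposition \ref{P:parity}(b) says that $f(U)=f(L(A))\underline H_s$. By (T2) and induction on $d(A)$, every $f(L(A))$ is an invariant element of the submodule above.

If $\mu\in A$ is restricted, then $\bH^0(L(\mu))$ is the highest weight line, since $L(\mu)$ is simple over the small quantum group. Hence $f(L(A))=\sum_Bp_{B,A}B$ by uniqueness. Frobenius twists are inflated modules. So (H1) gives
\begin{equation}\label{E:Borel}
\sum_nv^n\ch\bH_\emptyset^n(L(\mu))=P_\Delta(\mu)
\end{equation}
for every regular $\mu\in X^+$.

For general $J$ the cohomology is semisimple by Proposition \ref{P:parity}. Define $m^n_{\sigma,\mu}$ to be its multiplicities. Apply that proposition both to $\g$ and to $\lv_J$. It shows that, in the spectral sequence (H2) for $\emptyset\subseteq J$, each weight occurs in total degrees of only one parity. The sequence therefore degenerates, and \eqref{E:Borel} for $\g$ and $\lv_J$ gives $P_\Delta(\mu)=\sum m_{\sigma,\mu}P_J(\sigma)$. The expansion is unique, because $P_J(\sigma)$ is $e^\sigma$ plus terms of lower weight.
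\end{proof}

\subsection{} Translation to the walls gives the following result for singular weights.

\begin{thm}\label{T:singular}
Let $\ell\ge h$, $\mu\in X^+$ and $\sigma\in X_J^+\cap W_\ell\cdot\mu$. Suppose that every root $\beta$ with $\ell\mid\langle\sigma+\rho,\beta^\vee\rangle$ lies in $\Phi_J$. Let $x\cdot C$ and $y\cdot C$ be the alcoves containing $\mu$ and $\sigma$ in their upper closures. Then $\bH^n(L(\mu))^\sigma$ is semisimple, and $L_J(\sigma)$ occurs in it with multiplicity $m^n_{y\cdot0,\,x\cdot0}$.
\end{thm}

\begin{proof}
Take $\la=0$ and $\nu=x^{-1}\cdot\mu$. Then $L(\mu)=TL(x\cdot0)$ and $\sigma=y\cdot\nu$. The stabilizer of $\sigma$ is generated by reflections, so it lies in $W_{J,\ell}$. Apply Lemma \ref{L:trans}(b), Theorem \ref{T:regular}, and (T1) for $\lv_J$.
\end{proof}

Parity vanishing fails for the other components. Let $\alpha$ and $\beta$ be adjacent simple roots. By Lemma \ref{L:St}, the weight $(\ell-1)\rho-\ell(\alpha+\beta)$ occurs in both $\bH^1_\emptyset(\operatorname{St})$ and $\bH^2_\emptyset(\operatorname{St})$.

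\section{The Range of Kostant's Formula}\label{S:K}

\subsection{} We drop the assumption $\ell\ge h$ and assume $J\ne\Delta$. From now on $\mu\in X^+$ and $\la=\mu+\rho$. The \emph{value} of a root $\gamma$ is $\la(\gamma)=\langle\la,\gamma^\vee\rangle$.

\begin{prop}\label{P:nec}
If {\rm(K)} holds, then $\mu$ is restricted, and the Weyl modules $V(\mu)$ and $V_J(w\cdot\mu)$, $w\in\WJ$, are all simple.
\end{prop}

\begin{proof}
Write $\mu=\mu_0+\ell\mu_1$. If $\mu_1\ne0$, then by (H1) the weights of $\bH_J^0(L(\mu))$ meet more than one coset of $\Z J$, so this module is not simple. Hence $\mu$ is restricted.

Let $R$ be the radical of $V(\mu)$. Consider the normalized bar complex of the Weyl lattice over $\C[q]_{(q-\zeta)}$. In each weight it is a finite complex of free modules of finite rank. Its generic cohomology is given by Kostant's formula \cite[Theorem 5.2.1]{UGA2}. By the universal coefficient theorem,
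\[
\ch\bH_J^n(V(\mu))=\sum_{l(w)=n}\chi_J(w\cdot\mu)+t^n+t^{n+1}.
\]
Here $w$ runs over $\WJ$, the character $t^n$ records the torsion in degree $n$ and has nonnegative coefficients, and $t^0=0$.

All weights of $\bH_J^\bullet(R)$ have norm less than $\|\mu\|$. So (K) forces the connecting maps $\bH_J^n(L(\mu))\to\bH_J^{n+1}(R)$ to vanish, and
\begin{equation}\label{E:rad}
\ch\bH^n_J(R)=\sum_{l(w)=n}\ch\operatorname{rad}V_J(w\cdot\mu)+t^n+t^{n+1}.
\end{equation}
It therefore suffices to show that $R=0$.

Suppose that $R\ne0$, and let $L(\nu)$ be a composition factor of $R$ with $\|\nu\|$ maximal. Put $\eta=\nu+\rho$ and $\delta=\la-\eta$, and let $I\subseteq\Delta$ be the support of $\delta$. For $y\in\WJ$, Proposition \ref{P:top} shows that $y\cdot\nu$ is a weight of $\bH_J^n(R)$ for $n=l(y)$ and for no other $n$. It cannot occur in any $t^n$, since $t^n$ contributes to two degrees. By \eqref{E:rad},
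\begin{equation}\label{E:match}
w\la-y\eta\in\mathbb NJ\quad\text{for some }w\in\WJ\text{ with }l(w)=l(y).
\end{equation}

Taking $y=1$ gives $I\subseteq J$. Choose a shortest path $\beta_1,\dots,\beta_{r+1}$ in the Dynkin diagram from $\Delta\setminus J$ to $I$, and take $y=s_{\beta_1}\cdots s_{\beta_r}$. By \eqref{E:match}, $\la-w\la\le\la-y\eta$. So the support of $w$ lies in $I\cup\{\beta_1,\dots,\beta_r\}$. Since $w\in\WJ$, this support is connected and contains $\beta_1$. It has at most $r$ nodes, so it is an initial segment $\{\beta_1,\dots,\beta_{r'}\}$ of the path.

If $r'=r$, then $w=y$, and \eqref{E:match} gives $y\delta\in\Z J$. But $\langle\delta,\beta_r^\vee\rangle<0$, and $\delta$ is orthogonal to $\beta_1,\dots,\beta_{r-1}$. So $\beta_1$ has positive coefficient in $y\delta$, a contradiction.

If $r'<r$, then the segment contains a multiple bond, because in type $A_{r'}$ the relevant coset representatives have length at most $r'$. The path continues for at least two more nodes. Hence $\Phi$ has type $B_n$ or $C_n$ and $\beta_1=\alpha_n$. Put $j=n-r+1$. The last coordinate of $y\eta$ is $-\eta_j$, and $\eta_j>\la_j$. The last coordinate of $w\la$ is $-\la_i$ for some $i>j$. So $w\la-y\eta$ has positive last coordinate. This contradicts \eqref{E:match}, since $\alpha_n\notin J$.
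\end{proof}

\begin{lem}\label{L:rankone}
Assume that {\rm(K)} holds.
\begin{itemize}
\item[(a)] If $\alpha\in\Delta\setminus J$ is orthogonal to $J$, then every root in $W\alpha$ has value at most $\ell$.
\item[(b)] If every root in $W\Phi_J$ has value at most $\ell$, then $\mu\in\oC$. In particular $\mu\in\oC$ if $J=\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $I=J\cup\{\alpha\}$. Every positive root in $W\alpha$ has the form $w^{-1}\alpha$ with $w\in{}^IW$. Let $N=\bH_I^{l(w)}(L(\mu))$. As a $U_\zeta(\lv_J)$-module it has the composition factor $L_J(w\cdot\mu)$.

The operator $E_\alpha$ commutes with the root vectors of $\lv_J$ and their divided powers, and $E_\alpha^\ell N=0$. Each $E^i_\alpha N/E_\alpha^{i+1}N$ is a quotient of $N/E_\alpha N$ with weights shifted by $i\alpha$. So $L_J(w\cdot\mu-i\alpha)$ occurs in $N/E_\alpha N$ for some $0\le i<\ell$.

The spectral sequence (H2) for $J\subset I$ has two columns, and $\HH^1(\C[E_\alpha],N)$ is $N/E_\alpha N$ shifted by $-\alpha$. Thus $L_J(w\cdot\mu-m\alpha)$ occurs in $\bH_J^\bullet(L(\mu))$ for some $1\le m\le\ell$. By (K) its highest weight has norm $\|\mu\|$, which means that $m=\la(w^{-1}\alpha)$.

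(b) Each $w\cdot\mu$, $w\in\WJ$, lies in the closed lowest alcove for $\lv_J$. By Theorem \ref{T:suff} for $\lv_J$ and (H2), all weights of $\bH_\emptyset^\bullet(L(\mu))$ have norm $\|\mu\|$. So (K) holds for $\emptyset$, and (a) applies to every simple root.
\end{proof}

\subsection{} Every $W$-conjugate of $\Phi_J$ has the form $\Psi=w^{-1}\Phi_J$ with $w\in\WJ$. Call $\Psi$ \emph{obstructed} if $V_J(w\cdot\mu)$ is not simple. By \eqref{E:sum}, this means that
\begin{equation}\label{E:obs}
\sum_{\gamma\in\Psi}\ \sum_{0<k\ell<\la(\gamma)}\ \sum_{u\in W(\Psi)}\det(u)\,e^{u(s_\gamma\la+k\ell\gamma)}\ne0.
\end{equation}
The condition can be tested on an irreducible component of $\Psi$. We call the innermost sum the \emph{term} of $(\gamma,k)$. By Proposition \ref{P:nec}, if (K) holds then no conjugate is obstructed.

A root is \emph{tame} if its value is at most $\ell$ in absolute value or is divisible by $\ell$. In type $A$ the next lemma is part of Jantzen's irreducibility criterion \cite[II.8.21]{Jan}.

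\begin{lem}\label{L:two}
Let $\Psi_0$ be a component of $\Psi$ of type $A$, $B$ or $C$, and let $\la_i$ be the coordinates of $\la$ for $\Psi_0$. Put $\Lambda=\{\la_i\}$ in type $A$, and $\Lambda=\{0,\pm\la_i\}$ otherwise. Let $x$ and $y$ be two different coordinates, taken with any signs in types $B$ and $C$. Suppose that $\ell\nmid x-y$, that $0<k\ell<x-y$, and that $x-k\ell,\ y+k\ell\notin\Lambda$. Then $\Psi$ is obstructed.
\end{lem}

\begin{proof}
The root of value $x-y$ gives a term in which $x,y$ are replaced by $y+k\ell,\ x-k\ell$. The two new numbers are different, and in types $B$ and $C$ they are not opposite. So this term is nonzero.

A term that cancels it must change the same two coordinates. If it comes from the same root and an integer $k'$, then $|x-y-2k'\ell|=|x-y-2k\ell|$. This gives $k'=k$, since $\ell\nmid x-y$. In types $B$ and $C$ it could also come from the root of value $|x+y|$. Then the sum or the difference of its two new coordinates is $\pm(x-y)$. For our term these numbers are $\pm(x+y)$ and $\pm(x-y-2k\ell)$, so this is impossible.
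\end{proof}

\begin{lem}\label{L:tame}
Let $\mu\ne(\ell-1)\rho$ be restricted. Let $\Sigma$ be the set of all roots of one length; in types $B_n$ and $C_n$ take $\Sigma=\{\pm\ep_i\pm\ep_j\}$. If every root of $\Sigma$ is tame, then every root of $\Sigma$ has value at most $\ell$.
\end{lem}

\begin{proof}
In types $A_1$ and $B_2$, all values on $\Sigma$ are less than $2\ell$, and the claim is clear. In the other types $\Sigma$ is irreducible and simply laced, of rank at least two. Suppose that its highest root $\theta$ has value greater than $\ell$, hence at least $2\ell$.

If $\theta=\beta+\beta'$ in $\Sigma$, then one summand has value at least $\ell$. So both values are divisible by $\ell$. Such roots $\beta$ generate $\Z\Sigma$. The coroots of $\Sigma$ span a sublattice of the coroot lattice whose index is prime to $\ell$. Hence $\la\in\ell X$, and $\mu=(\ell-1)\rho$, a contradiction.
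\end{proof}

\subsection{} We can now prove the converse of \cite[Theorem 6.4.1]{UGA2}.

\begin{thm}\label{T:range}
Suppose that $\uu_J$ is not abelian, and that $(\Phi,\Phi_J)$ is not of type $(C_n,C_{n-1})$ with $n\ge3$. Let $\mu\in X^+$. Then {\rm(K)} holds if and only if $\mu\in\oC$. In particular, if $\ell<h-1$ then {\rm(K)} fails for every $\mu$.
\end{thm}

\begin{proof}
One direction is Theorem \ref{T:suff}. Assume (K). Then $\mu$ is restricted and no conjugate of $\Phi_J$ is obstructed. Also $\mu\ne(\ell-1)\rho$, by Lemma \ref{L:St}. By Lemma \ref{L:rankone}(b) we may assume $J\ne\emptyset$.

\emph{Type $A_{n-1}$.} The Levi factor has a block of size $p$ with $2\le p\le n-2$. Suppose that a root of value $x-y>0$ is not tame. Choose $p$ coordinates of $\la$ that include $x$ and $y$ but not $x-\ell$ or $y+\ell$. Lemma \ref{L:two} gives an obstructed conjugate. So all roots are tame, and Lemma \ref{L:tame} gives $\mu\in\oC$.

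\emph{Types $B_n$ ($n\ge2$) and $C_n$ ($n\ge3$).} We first show that $\la_1+\la_2\le\ell$. Suppose that $\lv_J$ has a factor $\mathfrak{gl}(p)$ with $p\ge2$. Its conjugates correspond to the choices of $p$ coordinates with arbitrary signs. Let $\pm\ep_i\pm\ep_j$ be a root of value $x-y>0$ that is not tame. The numbers $x-\ell$ and $y+\ell$ are not opposite, so we can choose signs for $p-2$ further coordinates to avoid both of them. This gives an obstructed conjugate. So no such root exists, and Lemma \ref{L:tame} applies. If there is no such factor, our hypotheses imply that $\alpha_1$ is orthogonal to $J$, and Lemma \ref{L:rankone}(a) applies.

This settles type $C_n$. By Lemma \ref{L:rankone}(b), it also settles type $B_n$ when $\alpha_n\notin J$. Otherwise $\Phi_J$ has a component $B_r$ with $1\le r<n$. Suppose that $2\la_1>\ell$, and choose a conjugate of this component that contains $\ep_1$ but not $\ep_2$. Its sum \eqref{E:obs} has a single term, in which $\la_1$ is replaced by $\ell-\la_1\ge\la_2$. This term is nonzero, a contradiction.

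\emph{Type $G_2$.} Here $\Phi_J$ has rank one, so by Lemma \ref{L:two} all roots of its length are tame. Apply Lemmas \ref{L:tame} and \ref{L:rankone}(b).

\emph{Type $F_4$.} Two roots of the same length at an angle of $60^\circ$ or $90^\circ$ have different values, because their difference is proportional to a root. Let $\gamma$ be a root that is not tame, and write $\la(\gamma)=k\ell+m$ with $k,m>0$.

Call a root \emph{critical} if it has the length of $\gamma$, makes an angle of $60^\circ$ with $\gamma$, and has value $m$. There is at most one critical root. Indeed, two of them would be at an angle of $120^\circ$ and have sum $\gamma$, giving $m=k\ell$. In Lemma \ref{L:two}, the numbers $x-k\ell=y+m$ and $y+k\ell=x-m$ can match a third coordinate only if $\Psi_0$ contains the critical root.

Suppose that $\Phi_J$ has a component $A_1$ or $A_2$ whose roots have the length of $\gamma$. Since $\gamma$ lies in four subsystems $A_2$, some conjugate of that component contains $\gamma$ and no critical root. It is obstructed. So all roots of this length are tame. If all components of $\Phi_J$ have type $A$, we finish by Lemmas \ref{L:tame} and \ref{L:rankone}(b).

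It remains to treat $\Phi_J=C_2$, $C_3$ and $B_3$. Take $\gamma$ short in the first two cases and long in the third. There are three positive roots $\gamma_i$ of the same length orthogonal to $\gamma$, and their values $\delta_i$ are distinct. The roots $\gamma$ and $\gamma_i$ span a subsystem $B_2=C_2$, with coordinates satisfying $x-y=k\ell+m$ and $x+y=\delta_i$. One of $x-k\ell$ and $y+k\ell$ lies in $\{0,\pm x,\pm y\}$ only if $\delta_i\in\{k\ell,\,m,\,|k\ell-m|\}$.

For any other $\delta_i$, Lemma \ref{L:two} applies to this subsystem. When $\Phi_J$ has rank three, the subsystem lies in two conjugates of $\Phi_J$, and the lemma applies to one that avoids the critical root. Hence
\[
\{\delta_1,\delta_2,\delta_3\}=\{k\ell,\,m,\,|k\ell-m|\}.
\]
This set contains only one multiple of $\ell$, so only one $k$ is possible. Thus $k=1$ and $m<\ell$. The root $\frac12(\gamma+\gamma_1+\gamma_2+\gamma_3)$ has the length of $\gamma$. Its value $(3\ell+m)/2$ lies strictly between $\la(\gamma)$ and $2\ell$. Taking $\la(\gamma)$ maximal gives a contradiction.

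So all roots of the chosen length are tame, and their values are at most $\ell$ by Lemma \ref{L:tame}. For short roots this means that $\mu\in\oC$. For $\Phi_J=B_3$, any short root lies with the long roots in a subsystem $B_4$. The final step of the argument for $B_n$ then bounds its value by $\ell$.

\emph{Types $D$ and $E$.} Suppose that $\mu\notin\oC$. We claim that some root has value strictly between $\ell$ and $2\ell$. A root of least height with value greater than $\ell$ is the sum of a simple root and a positive root, both of value at most $\ell$. If the claim failed, both values would equal $\ell$. Every neighbor of a simple root of value $\ell$ would also have value $\ell$, and so $\mu=(\ell-1)\rho$.

Consider the pairs $(\gamma,k)$ with $k>0$ and $m=\la(\gamma)-k\ell>0$ for which $km$ is minimal. By the claim, $m<\ell$. These pairs give the weights $\xi=s_\gamma\la+k\ell\gamma=\la-m\gamma$ of largest norm, since $|\xi|^2=|\la|^2-2k\ell m$.

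Each such $\xi$ is dominant. Indeed, $\langle\xi,\gamma^\vee\rangle>0$. If $\langle\xi,\beta^\vee\rangle<0$ for some $\beta\in\Phi^+$, then $\gamma-\beta$ is a root of value $k\ell+m-\la(\beta)$ with $0<\la(\beta)<m$, contrary to minimality. So these terms cannot cancel in \eqref{E:obs}. It now suffices to fix one such pair and to find a conjugate $\Psi$ that contains $\gamma$ and no root orthogonal to $\xi$.

Let $\beta_1,\dots,\beta_r$ be the simple roots orthogonal to $\xi$. Every positive root $\beta\perp\xi$ satisfies $\langle\gamma,\beta^\vee\rangle=1$. So the $\beta_i$ are mutually orthogonal, and the roots orthogonal to $\xi$ are just the $\pm\beta_i$. Bessel's inequality gives $r\le3$, since $\frac12(\beta_1+\dots+\beta_4)$ is not in the root lattice. Thus $-\gamma,\beta_1,\dots,\beta_r$ extend to a simple system of a subsystem $\Sigma$ of type $D_4$, with $-\gamma$ at the branch node. Choose coordinates on $\Sigma$ so that $-\gamma=\ep_2-\ep_3$ and each $\beta_i$ is one of $\ep_1-\ep_2$ and $\ep_3\pm\ep_4$.

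Next we find a subsystem $A_2$ that is disjoint from $\Phi_J$ but not orthogonal to it. If $|\Delta\setminus J|=1$, take any two roots of $\uu_J$ whose sum is a root; they are not both orthogonal to the hyperplane spanned by $J$. Otherwise take a node $\alpha\notin J$ adjacent to $J$. Take also the sum of the remaining nodes on the path from $\alpha$ to another node outside $J$.

Together with a suitable root of $\Phi_J$, this $A_2$ spans a subsystem $A_3$, which lies in a subsystem $D_4$. All subsystems $D_4$ are conjugate. So some conjugate $\Psi$ of $\Phi_J$ meets $\Sigma$ and is disjoint from a subsystem $A_2$ of $\Sigma$.

Write $\Psi\cap\Sigma=\Sigma\cap\omega^\perp$ with $\omega\in\mathbb R^4$. Two of the $|\omega_i|$ are equal, since $\Psi$ meets $\Sigma$. It cannot happen that all four are equal or that three vanish. In those cases $\omega$ would take only values $0,\pm c$ on $\Sigma$, and every $A_2$ would meet $\omega^\perp$. After applying an element of $W(\Sigma)$, we may therefore assume that
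\[
\omega=(b,a,a,c)\ \text{ with }|b|,|c|\ne|a|,\quad\text{or}\quad\omega=(-a,a,a,c)\ \text{ with }a\ne0,\ |c|\ne|a|.
\]
In both cases $\Psi$ contains $\gamma$ and none of the $\beta_i$. So $\Psi$ is obstructed, a contradiction.
\end{proof}

\subsection{} The hypotheses of Theorem \ref{T:range} are needed. If $\uu_J$ is abelian, then (K) holds for the Steinberg weight, which lies outside $\oC$ unless $\g=\mathfrak{sl}(2)$.

In type $(C_n,C_{n-1})$, formula (K) holds for $\mu=0$ whenever $\ell\ge n$, whereas $0\in\oC$ requires $\ell\ge2n-1$. To see this, let $\sigma$ be a $J$-dominant weight of $\Lambda^\bullet(\uu_J^*)$. The coordinates of $\sigma+\rho$ are an integer $z$ with $|z|\le n$, followed by the elements of $\{1,\dots,n\}\setminus\{g\}$ for some $g\equiv z\pmod2$. If $\sigma\in W_\ell\cdot0$, then $z\equiv\pm g\pmod{2\ell}$. So $|z|=g$ and $\|\sigma\|=\|0\|$. Now apply (H3), Lemma \ref{L:link} and Proposition \ref{P:top}.

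In type $A$ the abelian nilradicals are those of the maximal parabolics. The following result therefore completes the classification in that type.

\begin{thm}\label{T:typeA}
Let $\g=\mathfrak{sl}(n)$ and $J=\Delta\setminus\{\alpha_p\}$. Let $\mu\in X^+$, and let $\Lambda=\{\la_1>\dots>\la_n\}\subset\Z$ be a set of coordinates for $\mu+\rho$.
\begin{itemize}
\item[(a)] If $2\le p\le n-2$, then {\rm(K)} holds if and only if $\mu\in\oC$ or $\mu=(\ell-1)\rho$.
\item[(b)] If $p=1$ or $p=n-1$, then {\rm(K)} holds if and only if $\Lambda=(\Lambda+\ell\Z)\cap[\la_n,\la_1]$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{T:suff}, Lemma \ref{L:St} and the type $A$ argument above.

For (b), first assume (K), so that $\mu$ is restricted. If all the $\la_i$ are congruent modulo $\ell$, then $\mu=(\ell-1)\rho$ and the condition holds. Suppose that they are not all congruent. Let $x,y\in\Lambda$ be incongruent, with $0<k\ell<x-y$. Then both $x-k\ell$ and $y+k\ell$ lie in $\Lambda$. Otherwise we could delete one coordinate and apply Lemma \ref{L:two}.

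Now let $x\in\Lambda$ with $x-\ell>\la_n$. We show that $x-\ell\in\Lambda$. If $x\not\equiv\la_n$, use the pair $(x,\la_n)$. If $x\equiv\la_n$, choose $z\in\Lambda$ with $z\not\equiv x$. Use the pair $(x,z)$ if $z<x-\ell$, and the pair $(z,\la_n)$ if $z>x-\ell$. Symmetrically, $x+\ell\in\Lambda$ whenever $x+\ell<\la_1$. This is the stated condition.

Conversely, assume the condition. List $\Lambda+\ell\Z$ in decreasing order as $(\la_i)_{i\in\Z}$, extending the given numbering. Let $\sigma\in X_J^+\cap W_\ell\cdot\mu$. Normalize the coordinates of $\sigma+\rho$ to have the same sum as $\Lambda$, and arrange them as $\eta_1\ge\dots\ge\eta_n$. Then $\eta_i=\la_{i+d_i}$ for integers $d_i$, and $\sum d_i=0$ because $\sigma\in W_\ell\cdot\mu$.

At most one of the inequalities between the $\eta_i$ is an equality, so $d_j\ge d_i-1$ whenever $j>i$. Thus no positive $d_i$ precedes a negative one. Hence there is an index $e$ such that $\eta_i\ge\la_i$ for $i\le e$ and $\eta_i\le\la_i$ for $i>e$. It follows that
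\[
\|\sigma\|^2-\|\mu\|^2=\sum_{i=1}^n(\eta_i-\la_i)(\eta_i+\la_i-2\la_e)\ge0,
\]
and Theorem \ref{T:suff} gives (K).
\end{proof}

\end{document}
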